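\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand\pmod[1]{\;(\operatorname{mod}#1)}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\res{\langle\alpha\rangle_p}

\begin{document}

\title{``Sporadic'' Ramanujan-type supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A summation identity with a free parameter yields supercongruences at rational
values of the parameter. We prove a converse: once the denominator of the
parameter exceeds a bound depending only on the family, every supercongruence
comes from an identity. This holds for the coefficients of arbitrary
$G$-functions over $\Q$ and modulo every power of~$p$. It follows that
Ramanujan-type congruences with a given argument and given remaining parameters
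occur in only finitely many signatures.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Compare the supercongruences
\begin{align}
\sum_{n=0}^{(p-1)/2}\frac{(\frac12)_n^3}{n!^3}(3n+1)4^n
&\equiv p\pmod{p^3} \quad\text{for $p>2$},
\label{GZ1}
\\
\sum_{n=0}^{m}\frac{(\frac12)_n(-\alpha)_n^2}{n!^3}(3n-2\alpha)4^n
&\equiv 2(m-\alpha)\pmod{p^2} \quad\text{for $p\nmid N$}.
\label{GZ2}
\end{align}
Here and below $p$ is a prime, $(x)_n=x(x+1)\dotsb(x+n-1)$, and $\alpha=a/N$ is
a fraction in lowest terms with $N>1$. In congruences, $m=\res$ is the integer
with $0\le m<p$ and $m\equiv\alpha\pmod p$.

Guillera and Zudilin~\cite{GZ} prove \eqref{GZ1} using a Wilf--Zeilberger (WZ)
pair and an auxiliary congruence. The same pair gives \eqref{GZ2} for every
$\alpha$ (see Section~\ref{s4}), and \eqref{GZ1} is the case $\alpha=-\frac12$
with one more power of~$p$. They also observe, following~\cite{Zu}, that their
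other WZ-pairs do not seem to reach the expected powers of~$p$. This raises the
question of which supercongruences come from summation identities. Call the
others \emph{sporadic}. We show that, in a one-parameter family, sporadic
supercongruences occur for only finitely many $\alpha$ modulo~$1$.

The natural setting is that of \emph{$G$-sequences}, the coefficient sequences
of $G$-functions. These are the sequences $g\colon\Z_{\ge0}\to\Q$ that satisfy
a nontrivial linear recurrence with polynomial coefficients, and for which
$|g(n)|$ and the least common denominator of $g(0),\dots,g(n)$ grow at most
exponentially. Binomial sums, multiple harmonic sums and the Ap\'ery numbers
are examples. Sums, termwise products and shifts of $G$-sequences are
$G$-sequences. Given $g_1,\dots,g_r$ and $\alpha$, we call $p\nmid N$
\emph{admissible} if all the numbers $g_i(\res)$ are $p$-integral.

\begin{maintheorem}
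For any $G$-sequences $g_1,\dots,g_r$ there is a number $N_0$ with the
following property. Let $\alpha$ have denominator $N>N_0$, let $s\ge1$, and let
$c_1,\dots,c_r\in\Q[x]$. Then the supercongruence
\begin{equation}
c_1(m)g_1(m)+\dots+c_r(m)g_r(m)\equiv0\pmod{p^s},\qquad m=\res,
\label{cong}
\end{equation}
holds for all large admissible $p$ if and only if there is an identity
\begin{equation}
C_1(n)g_1(n)+\dots+C_r(n)g_r(n)=0\quad\text{for all large $n$}
\label{iden}
\end{equation}
with $C_i\in\Q[x]$ and $C_i\equiv c_i\pmod{(x-\alpha)^s}$. If there is no such
identity, then \eqref{cong} fails on a set of admissible primes of positive
lower density.
\end{maintheorem}

The bound $N_0$ is given explicitly in Section~\ref{s3}. It depends neither
on~$s$ nor on the~$c_i$. Polynomial relations of bounded degree are covered by
taking monomials for the~$g_i$. Already the case $r=s=1$ is an arithmetic
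analogue of Carlson's theorem: a $G$-sequence that vanishes modulo all large
primes at infinitely many points of $\Q/\Z$ is eventually zero.

We give two applications to hypergeometric sums. For $z,a_i\in\Q$, $b_i\in\Z$
and $R\in\Q[n,x]$, put
\begin{equation}
S_m(x)=\sum_{n=0}^m\frac{(a_1+b_1x)_n\dotsb(a_d+b_dx)_n}{n!^d}\,R(n,x)z^n.
\label{Sm}
\end{equation}

\begin{theorem}
\label{th1}
Let $e_0,\dots,e_{s-1}$ be $G$-sequences such that, for all large $p$, the
numbers $e_j(n)$ with $n<p$ are $p$-integral. Consider the statement
\begin{equation}
S_m(\alpha)\equiv\sum_{j=0}^{s-1}e_j(m)(\alpha-m)^j\pmod{p^s}
\quad\text{for all large $p$},
\label{fam}
\end{equation}
where $m=\res$. If the identity
\begin{equation}
S_m(m+\eps)=\sum_{j=0}^{s-1}e_j(m)\eps^j+O(\eps^s)
\label{famid}
\end{equation}
holds for all large integers $m$, then \eqref{fam} is true for every
$\alpha\in\Q\setminus\Z$. Otherwise the $\alpha$ for which \eqref{fam} is true
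have bounded denominators.
\end{theorem}

Condition \eqref{famid} consists of $s$ identities between holonomic sequences,
which is what the WZ theory~\cite{PWZ} is designed to verify. In this sense the
theory accounts for all supercongruences \eqref{fam} outside finitely many
classes of parameters.

In the second application the polynomial is allowed to vary freely with the
parameter. Write $H(z)$ for the larger of the absolute values of the numerator
and the denominator of~$z$.

\begin{theorem}
\label{th2}
Fix $d\ge2$ and $a_3,\dots,a_d\in\Q\cap(0,1)$. There is a constant $C$ with the
following property. Let $\beta\in\Q\setminus\Z$, $z\in\Q\setminus\{0,1\}$, and
let $R\in\Q[n]$ be nonzero of degree less than~$d$. If
\begin{equation}
\sum_{n=0}^{p-1}\frac{(\beta)_n(1-\beta)_n(a_3)_n\dotsb(a_d)_n}{n!^d}\,R(n)z^n
\equiv0\pmod p
\label{ram}
\end{equation}
for all large $p$, then the denominator of $\beta$ is at most $(2H(z))^C$.
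\end{theorem}

Each of the nine supercongruences listed in \cite{GZ} implies a congruence
\eqref{ram} with signature $\beta=\frac12$, $\frac13$ or $\frac14$.

Finally, the proportion of primes at which a congruence fails can be brought
close to~$1$ in a suitable residue class.

\begin{theorem}
\label{th3}
Let $g$ be a $G$-sequence with $g(n)\ne0$ for all large $n$, and let
$0<\eta<1$. If the denominator $N$ of $\alpha$ is large enough in terms of $g$
and $\eta$, then in some reduced class modulo~$N$ the primes for which
$g(\res)$ is a $p$-adic unit have relative upper density at least $1-\eta$.
\end{theorem}

The passage from identities to supercongruences is well developed; see
\cite{Zu,GZ,LR,MP} and the local-global theorem of Pan, Tauraso and
Wang~\cite{PTW}. We know of no general result in the opposite direction. The
difficulty is to show that a congruence fails for infinitely many primes, a
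problem of the kind discussed in~\cite{LZ,MS}. For the harmonic numbers and
$\alpha=-\frac12$ it is the infinitude of non-Wieferich primes, proved only
recently by Bachmann~\cite{Ba} with a determinant method of
Matsusaka~\cite{Ma}. These two papers are the closest earlier work. They treat
individual sums, and their proofs end in a close numerical comparison of
constants.

We too compare the size and the divisibility of a determinant. Ours gains a
term proportional to $\log N$ at the primes dividing~$N$, and for large $N$
this outweighs the cost of any fixed $G$-sequence. It is an interpolation
determinant in the sense of Laurent~\cite{La}. The idea of turning congruences
into unexpectedly small denominators is in the spirit of Calegari, Dimitrov and
Tang~\cite{CDT}. The form of the main theorem is modelled on Beukers' lifting
theorem for $E$-functions~\cite{Be}, and the multiplication by monomials in the
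proof of Theorem~\ref{th3} follows Corvaja and Zannier~\cite{CZ}.

Section~\ref{s2} contains the determinant estimate and the other lemmas, and
Section~\ref{s3} the proofs of the theorems. In Section~\ref{s4} we return to
\eqref{GZ1} and describe what is left open.

\section{Non-congruences}
\label{s2}

We identify two sequences if they agree for all large $n$. Sequences then form
a vector space over $\Q(x)$, where $x$ acts as multiplication by~$n$.

A \emph{system} is a column $w=(w_1,\dots,w_\rho)^{\mathsf T}$ of
$G$-sequences, linearly independent over $\Q(x)$, such that
$$
w(n+1)=A(n)w(n)\quad\text{for all large $n$},\qquad A\in GL_\rho(\Q(x)).
$$
Write $A=B/q$, where $q\in\Q[x]$ is the least common denominator of the
entries, and let $\delta$ bound the degrees of $q$ and of the entries of~$B$.
Fix $n_0\ge0$ such that the recurrence holds and $q(n)\det B(n)\ne0$ for all
integers $n\ge n_0$. Fix $\sigma>0$ such that, for every large $X$, there is a
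positive integer $\Delta_X$ with
\begin{equation}
\Delta_X\le e^{\sigma X},\qquad \Delta_Xw_i(n)\in\Z,\qquad
|\Delta_Xw_i(n)|\le e^{\sigma X}\qquad(0\le n\le X).
\label{size}
\end{equation}
We call $\alpha$ \emph{regular} if $q\det B$ has no zero in $\alpha+\Z$. All
$\alpha$ of sufficiently large denominator are regular.

For a prime $p>\max(N,|a|)$ we have
\begin{equation}
N\res-a=kp,\qquad\text{where $0<k<N$ and $kp\equiv-a\pmod N$}.
\label{kp}
\end{equation}
In particular, $\res-\alpha$ has $p$-adic order exactly~$1$, and $\res\to\infty$
as $p\to\infty$. An identity valid for large $n$ may therefore be evaluated at
$n=\res$ for large~$p$.

The first lemma is a difference analogue of Shidlovskii's zero
estimate~\cite{Sh}.

\begin{lemma}
\label{zero}
Let $w$ be a system and $P\in\Q[x]^\rho$ a nonzero row vector of degree at
most~$E$. Then $h(n)=P(n)w(n)$ cannot vanish at $\rho E+\delta\rho^2+\rho$
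consecutive integers $n\ge n_0$.
\end{lemma}

\begin{proof}
On row vectors the shift acts by $Q(x)\mapsto Q(x+1)A(x)$. Put
$$
P_j(x)=P(x+j)B(x+j-1)\dotsb B(x),
$$
so that $P_j(n)w(n)=q(n)\dotsb q(n+j-1)h(n+j)$ for $n\ge n_0$. Let $k\le\rho$
be maximal such that $P_0,\dots,P_{k-1}$ are independent over $\Q(x)$. Their
span $U$ is stable under the shift.

For $n\ge n_0$, let $U_n\subset\Q^\rho$ consist of the values at $n$ of the
vectors in $U$ that have no pole there. This space has dimension~$k$. Stability
gives $U_{n+1}A(n)\subset U_n$, and equality holds because $A(n)$ is
invertible. Hence
$$
U_{n+1}w(n+1)=U_nw(n).
$$
Since $h$ is not eventually zero, $U_nw(n)\ne0$ for every $n\ge n_0$.

If $h(n)=\dots=h(n+k-1)=0$, then $P_0(n),\dots,P_{k-1}(n)$ annihilate $w(n)$,
so they do not span~$U_n$. Thus $n$ is a root of a fixed nonzero $k\times k$
minor of the matrix with rows $P_0,\dots,P_{k-1}$. That minor has degree at
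most $\rho E+\delta\rho^2$, and the lemma follows.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}
\label{key}
Let $w$ be a system and let $\alpha=a/N$ be regular. Let $u_1,\dots,u_\nu$ be
linearly independent $\Z$-linear combinations of $w_1,\dots,w_\rho$. Denote by
$\mathcal P$ the set of primes $p\nmid N$ such that $w(\res)$ is $p$-integral
and at least one of the $u_l(\res)$ is a $p$-adic unit. Put
$$
\Theta(X)=\sum_{p\in\mathcal P,\ \res<X}\log p.
$$
Then, for every integer $t\ge1$ and $\kappa=\rho(t+\delta+1)+1$,
\begin{equation}
\liminf_{X\to\infty}\frac{\Theta(X)}X\ge\frac{t\nu}\kappa\log N-2(\sigma+1)\kappa.
\label{ineq}
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be a large integer; all other data are fixed. Let $V_0$ be the
$\Q$-span of the sequences
\begin{equation}
\binom{n+j}k w_i(n+j),\qquad 0\le j<D,\quad 0\le k<tD,\quad 1\le i\le\rho.
\label{typeI}
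\end{equation}
Let $V$ be the span of $V_0$ and of the $\nu D$ sequences
\begin{equation}
v_{j,l}(n)=\frac{u_l(n+j)}{N(n+j)-a},\qquad 0\le j<D,\quad 1\le l\le\nu.
\label{typeII}
\end{equation}

\smallskip
\emph{A nonzero determinant.}
Express these sequences in the basis $w$ by means of
$$
w(n+j)=A(n+j-1)\dotsb A(n)w(n),\qquad n\ge n_0.
$$
The matrix $A(x+j-1)\dotsb A(x)$ is finite and invertible at every point of
$\alpha+\Z$. So the coordinates of the elements of $V_0$ have no pole in
$\alpha+\Z$. Those of $v_{j,l}$ have just one pole there, a simple one at
$\alpha-j$, and for fixed $j$ the $\nu$ residue vectors are linearly
independent. Hence the $v_{j,l}$ are linearly independent modulo~$V_0$. Choose
a basis of $V$ made of some of the sequences \eqref{typeI} and all the
sequences~\eqref{typeII}, and put $M=\dim V$.

The polynomial $\prod_{j<D}q(x+j)(x+j-\alpha)$ has no integer zero $n\ge n_0$.
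After multiplication by it, every linear combination of \eqref{typeI}
and~\eqref{typeII} takes the form $P(n)w(n)$ for $n\ge n_0$, where $P$ is a
polynomial vector of degree at most $E=(t+\delta+1)D$. In particular, a linear
relation among these sequences that holds for large $n$ holds for all
$n\ge n_0$. By Lemma~\ref{zero}, no nonzero element of $V$ vanishes on
$$
I=\{n\in\Z:\ n_0\le n<n_0+\rho E+\delta\rho^2+\rho\}.
$$
We can therefore choose $M$ points of $I$ at which the values of our basis form
a nonsingular matrix, with rows indexed by the points. Put
$$
X=\kappa D+n_0+\delta\rho^2+\rho.
$$
Then $M\le X$, and $n+j<X$ whenever $n\in I$ and $j<D$.

\smallskip
\emph{Clearing denominators.}
Put $Y=NX+|a|$, so that $Y<X^2$ for large $D$, and
$$
\Lambda=\prod_{p\le X}p^{\lfloor\log Y/\log p\rfloor},\qquad
\Pi_n=\prod_{p\in\mathcal P,\ n\le\res<n+D}p.
$$
Multiply row $n$ of the matrix by $\Delta_X^2\Lambda\Pi_n$. We claim that all
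entries become integers. For \eqref{typeI} this is clear. An entry
\eqref{typeII} is $u_l(y)/(Ny-a)$ with $y=n+j<X$, and $\Delta_Xu_l(y)\in\Z$.
Let $p$ divide $Ny-a$; then $p\nmid N$.

If $p\le X$, its full power in $Ny-a$ divides~$\Lambda$. If $p>X$, then $p$
divides $Ny-a$ exactly once and $y=\res$. When $p\mid\Delta_X$, the second
factor $\Delta_X$ cancels it. When $p\nmid\Delta_X$, the vector $w(y)$ is
$p$-integral, so either $p\in\mathcal P$ and $p\mid\Pi_n$, or else
$u_l(y)\equiv0\pmod p$. This proves the claim.

Let $\mathcal D$ be the determinant of the new matrix, a nonzero integer.

\smallskip
\emph{Upper bound.}
The prime number theorem gives $\log\Lambda\le\pi(X)\log Y=X+o(X)$. By
\eqref{size}, the entries of row $n$ have absolute value at most
$$
\Pi_n\exp\bigl((2\sigma+1+\log2+o(1))X\bigr).
$$
Each prime divides at most $D$ of the numbers $\Pi_n$, so
$\sum_{n\in I}\log\Pi_n\le D\,\Theta(X)$. Since $M\le X$ and
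$\log M!=o(X^2)$, for large $D$ we obtain
\begin{equation}
\log|\mathcal D|\le D\,\Theta(X)+2(\sigma+1)X^2.
\label{upper}
\end{equation}

\smallskip
\emph{Lower bound.}
The quotient $\bigl(1-(Ny/a)^{tD}\bigr)/(Ny-a)$ is a polynomial in $y$ of
degree less than $tD$. Consequently
$$
v_{j,l}(n)-\biggl(\frac{N(n+j)}a\biggr)^{tD}v_{j,l}(n)\in V_0.
$$
Replacing each $v_{j,l}(n)$ by $(N(n+j)/a)^{tD}v_{j,l}(n)$ is thus a column
operation, and it leaves $\mathcal D$ unchanged. Let $\ell$ be a prime factor
of~$N$. Both $a$ and $N(n+j)-a$ are $\ell$-adic units, so each of the $\nu D$
new columns is $N^{tD}$ times an $\ell$-integral column. The other columns are
integral. Hence $N^{t\nu D^2}$ divides $\mathcal D$, and
\begin{equation}
\log|\mathcal D|\ge t\nu D^2\log N.
\label{lower}
\end{equation}

Compare \eqref{upper} with \eqref{lower}, divide by $DX$, and use
$X/D\to\kappa$. This gives \eqref{ineq} as $X$ runs through an arithmetic
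progression. Since $\Theta$ is nondecreasing, \eqref{ineq} holds in general.
\end{proof}

The remaining two lemmas supply the hypergeometric input.

\begin{lemma}
\label{taylor}
For the sum \eqref{Sm} and each $j\ge0$, the coefficient of $\eps^j$ in
$S_m(m+\eps)$ is a $G$-sequence in~$m$.
\end{lemma}

\begin{proof}
Let $\gamma_{i,k}(n,m)$ be the coefficient of $\eps^k$ in
$(a_i+b_im+b_i\eps)_n/n!$. The binomial theorem gives
\begin{equation}
\sum_{n\ge0}\gamma_{i,k}(n,m)T^n
=(1-T)^{-a_i-b_im}\,\frac{(-b_i\log(1-T))^k}{k!}.
\label{gen}
\end{equation}
Let $n\le m$. Cauchy's inequality on $|T|=\frac12$ shows that
$|\gamma_{i,k}(n,m)|$ grows at most exponentially in~$m$. If $N_i$ is the
denominator of $a_i$, then the denominator of $\gamma_{i,k}(n,m)$ divides
$k!\,N_i^{2m}\operatorname{lcm}(1,\dots,m)^k$. The coefficient in question is a
finite sum of expressions
\begin{equation}
\sum_{n=0}^mQ(n,m)z^n\prod_{i=1}^d\gamma_{i,k_i}(n,m),\qquad Q\in\Q[n,m],
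\label{expr}
\end{equation}
so it satisfies both growth conditions.

Multiplying \eqref{gen} by $U^m$ and summing over $m$ gives a rational function
of $T,U$ times $(1-T)^{-a_i}\log^k(1-T)$. This series is $D$-finite. Products,
Hadamard products and diagonals of $D$-finite series are
$D$-finite~\cite{Li}. The generating series of \eqref{expr} is obtained by
taking Hadamard products, multiplying by $1/(1-T)$, and passing to the
diagonal. This gives the required recurrence.
\end{proof}

In the notation of Theorem~\ref{th2}, put
$$
\phi_n(x)=\frac{(-x)_n(1+x)_n}{n!^2},\qquad
t_n=\frac{(a_3)_n\dotsb(a_d)_n}{n!^{d-2}}\,z^n,
$$
and define $\lambda_m(Q)=\sum_{n=0}^m\phi_n(m)Q(n)t_n$ for integers $m\ge0$.

\begin{lemma}
\label{legendre}
The sequences $g_j(m)=\lambda_m(n^j)$, $0\le j<d$, form a system with
$\rho=d$ and $\delta\le2d$. Every $\alpha\in\Q\setminus\Z$ is regular for it.
\end{lemma}

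\begin{proof}
They are $G$-sequences by Lemma~\ref{taylor}. Put $f(n)=\prod_{i=3}^d(n+a_i)$.
From
$$
m(m+1)\phi_n(m)=n(n+1)\phi_n(m)-(n+1)^2\phi_{n+1}(m)
$$
we obtain, for every rational function $Q$ without integer poles,
\begin{equation}
m(m+1)\lambda_m(Q)=\lambda_m(\mathcal KQ),\qquad
\mathcal KQ(n)=n(n+1)Q(n)-\frac{n^dQ(n-1)}{zf(n-1)}.
\label{K}
\end{equation}

\smallskip
\emph{Independence.}
Suppose that $\sum_jC_j(m)g_j(m)=0$ for all large $m$, with polynomials $C_j$
not all zero. For fixed $m\ge0$ and large $p$ we have
$g_j(p-1-m)\equiv g_j(m)\pmod p$, because $\phi_n(-1-x)=\phi_n(x)$. Hence
$\sum_jC_j(-1-m)g_j(m)$ is divisible by all large primes, so it vanishes for
every $m\ge0$. Repeating the argument shows that the original relation also
holds for every $m\ge0$.

Take the sum of the two relations, or their difference divided by $2m+1$. One
of these is a nontrivial relation with coefficients in $\Q[m(m+1)]$:
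$$
\sum_{k=0}^K\bigl(m(m+1)\bigr)^k\lambda_m(R_k)=0\quad(m\ge0),
\qquad \deg R_k<d,\quad R_K\ne0.
$$
The matrix $(\phi_n(m))$ is triangular with nonzero diagonal, and $t_n\ne0$. So
\eqref{K} implies $\sum_k\mathcal K^kR_k=0$. In other words, the recursion
$Q_K=R_K$, $Q_{k-1}=R_{k-1}+\mathcal KQ_k$ ends with $Q_0=0$.

All poles of the $Q_k$ lie in $\Q\setminus\Z$. If $Q_k$ has a pole and $\xi$ is
the largest one, then $Q_{k-1}$ has a pole at $\xi+1$. Since $Q_0=0$, every
$Q_k$ is a polynomial. Now let $k\ge1$ and $Q_k\ne0$. As $\mathcal KQ_k$ is a
polynomial, $f$ divides~$Q_k$. Since $z\ne1$, we get
$\deg\mathcal KQ_k=\deg Q_k+2\ge d$, and so $Q_{k-1}\ne0$. Starting from
$Q_K\ne0$ we reach $Q_0\ne0$, a contradiction.

\smallskip
\emph{The recurrence.}
Taking $Q=f$ in \eqref{K} gives $\lambda_m(\psi_m)=0$, where
$$
\psi_m(n)=(n-m)(n+m+1)f(n)-n^d/z
$$
has degree $d$ in $n$ and leading coefficient $1-1/z$. Comparing terms, we also
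have
$$
\lambda_{m+1}\bigl((m+1-n)n^j\bigr)=\lambda_m\bigl((m+1+n)n^j\bigr),
\qquad 0\le j<d.
$$
For $g=(g_0,\dots,g_{d-1})^{\mathsf T}$ these relations read
$M_1(m)g(m+1)=M_2(m)g(m)$. Here $M_1$ is the matrix of multiplication by
$m+1-n$ on $\Q[n]/(\psi_{m+1})$, and $M_2$ is that of multiplication by $m+1+n$
on $\Q[n]/(\psi_m)$. Their entries have degree at most~$2$ in~$m$. Their
determinants are nonzero constant multiples of $\psi_{m+1}(m+1)$ and
$\psi_m(-m-1)$, hence of $(m+1)^d$. So $A=M_1^{-1}M_2$ has $\delta\le2d$, and
$q\det B$ can vanish only at~$-1$.
\end{proof}

\section{Proofs of the theorems}
\label{s3}

\begin{proof}[Proof of the main theorem]
Put $L=\sum_i\Q[x]g_i$ and $h=\sum_ic_ig_i$. An identity \eqref{iden} exists
exactly when $h\in(x-\alpha)^sL$, and in that case \eqref{cong} clearly holds
for all large admissible~$p$. We may assume $L\ne0$.

The $\Q[x]$-module $L$ is finitely generated and torsion-free, hence free. The
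shifts of its elements span a finite-dimensional space over $\Q(x)$. So a basis
$w_1,\dots,w_{\rho'}$ of $L$ can be completed by shifts of its members to a
system $w=(w_1,\dots,w_\rho)^{\mathsf T}$. Let $N_0$ be the maximum of
\begin{equation}
\exp\Bigl(2(\sigma+1)\bigl(\rho(\delta+2)+1\bigr)^2\Bigr)
\label{N0}
\end{equation}
and of the denominators of the rational zeros of $q\det B$.

Suppose that $N>N_0$ and $h\notin(x-\alpha)^sL$. Then
$$
h=(x-\alpha)^j\sum_{i=1}^{\rho'}P_iw_i,\qquad 0\le j<s,
$$
with polynomials $P_i$ that do not all vanish at~$\alpha$. Choose a positive
integer $c$ such that $u_1=c\sum_iP_i(\alpha)w_i$ has integer coefficients.
Apply Lemma~\ref{key} with $\nu=t=1$. By \eqref{N0}, the right-hand side of
\eqref{ineq} is positive. Every prime counted by $\Theta(X)$ is at most
$NX+|a|$, so $\mathcal P$ has positive lower density.

Let $p\in\mathcal P$ be large and $m=\res$. Then $p$ is admissible, and
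$$
c\sum_iP_i(m)w_i(m)\equiv u_1(m)\not\equiv0\pmod p.
$$
By \eqref{kp}, the $p$-adic order of $h(m)$ is exactly $j<s$. Thus
\eqref{cong} fails at~$p$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Write $S_m(m+\eps)=\sum_jg_j(m)\eps^j$. For large $p$ and $m=\res$ all these
coefficients are $p$-integral, so
$$
S_m(\alpha)\equiv\sum_{j<s}g_j(m)(\alpha-m)^j\pmod{p^s}.
$$
Hence \eqref{famid} implies \eqref{fam}. If \eqref{famid} fails for infinitely
many $m$, let $j<s$ be the least index for which $g=g_j-e_j$ is not eventually
zero. This is a $G$-sequence by Lemma~\ref{taylor}. By \eqref{kp}, the
statement \eqref{fam} forces $g(\res)\equiv0\pmod p$ for all large~$p$. The
main theorem with $r=s=1$ and $c_1=1$ now bounds the denominator of~$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
Put $\alpha=-\beta$ and $R(n)=\sum_{j<d}c_jn^j$. For $n<p$ we have
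$\phi_n(\alpha)\equiv\phi_n(m)\pmod p$, and $\phi_n(m)=0$ for $n>m$. So for
large $p$ the congruence \eqref{ram} says that $\sum_jc_jg_j(m)\equiv0\pmod p$,
with $g_j$ as in Lemma~\ref{legendre}. These sequences are independent over
$\Q(x)$ and the constants $c_j$ are not all zero, so there is no
identity~\eqref{iden}. Hence the denominator of $\beta$ is at most~\eqref{N0}.
Here $\rho=d$ and $\delta\le2d$. The definition of $\lambda_m$ allows us to
take $\sigma=\log H(z)+C_1$, with $C_1$ depending only on $d$ and the~$a_i$.
This gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th3}}]
Take a system $w$ with $w_1=g$. Let $L_k$ be the free $\Q[x]$-module spanned by
the monomials of degree $k$ in $w_1,\dots,w_\rho$, and let $\rho_k>0$ be its
rank. Then $k\mapsto\rho_k$ is the Hilbert function of a graded quotient of a
polynomial ring over $\Q(x)$. It is eventually a polynomial, so we may fix $k$
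with $\rho_k/\rho_{k+1}>1-\eta/2$.

A basis $w'$ of $L_{k+1}$ is a system, because $\Q(x)L_{k+1}$ is stable under
the shift. Let $f_1,\dots,f_\nu$ be a basis of $L_k$, so that $\nu=\rho_k$.
Since $g(n)\ne0$ for large $n$, the products $gf_l\in L_{k+1}$ are independent
over $\Q(x)$. Their coordinate vectors in the basis $w'$ remain independent at
$x=\alpha$ for all but finitely many~$\alpha$. For large $N$ we thus obtain a
positive integer $c$ and independent $\Z$-linear combinations $u_l$ of the
$w_i'$ such that
$$
u_l-c\,gf_l\in(x-\alpha)L_{k+1}.
$$
Apply Lemma~\ref{key} to $w'$ and these $u_l$, with $t$ fixed so large that
$t\nu/\kappa>1-\eta/2$. We get
\begin{equation}
\liminf_{X\to\infty}\frac{\Theta(X)}X\ge\Bigl(1-\frac\eta2\Bigr)\log N-C_2,
\label{many}
\end{equation}
where $C_2$ depends only on $g$ and~$\eta$.

Let $p\in\mathcal P$ be large. Since $w_i^{k+1}\in L_{k+1}$, the vector $w(m)$
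is $p$-integral. Then $c\,g(m)f_l(m)\equiv u_l(m)\pmod p$ for every~$l$, and so
$g(m)$ is a $p$-adic unit.

Suppose that these primes have relative upper density less than $1-\eta$ in
every reduced class modulo~$N$. By \eqref{kp}, a large prime counted by
$\Theta(X)$ satisfies $jp\equiv-a\pmod N$ and $p\le(NX+|a|)/j$ for some
$0<j<N$ coprime to~$N$. The prime number theorem in progressions gives
$$
\limsup_{X\to\infty}\frac{\Theta(X)}X
\le(1-\eta)\frac N{\varphi(N)}\sum_{\substack{0<j<N\\(j,N)=1}}\frac1j.
$$
By M\"obius inversion, the factor after $1-\eta$ equals
$$
\log N+\sum_{\ell\mid N}\frac{\log\ell}{\ell-1}+O(1)=(1+o(1))\log N,
$$
where $\ell$ runs over primes. For large $N$ this contradicts~\eqref{many}.
\end{proof}

\section{``Sporadic'' supercongruences}
\label{s4}

We now return to \eqref{GZ1} and \eqref{GZ2}. After the substitution
$k=-x-\frac12$, the WZ-pair used in \cite{GZ} becomes
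$$
F(n,x)=(3n-2x)\frac{(\frac12)_n(-x)_n^2}{n!^3}4^n,\qquad
G(n,x)=-\frac{(\frac12)_n(-x)_{n-1}^2}{(n-1)!^3}4^n,
$$
with $G(0,x)=0$ and $F(n,x+1)-F(n,x)=G(n+1,x)-G(n,x)$. Put
$S_m(x)=\sum_{n=0}^mF(n,x)$ and $g(m)=\sum_{n=1}^m\binom{2n}n/n$. Telescoping
in both variables gives
$$
S_m(m+\eps)=S_m(\eps)+\sum_{j=1}^mG(m+1,j-1+\eps).
$$
Directly from the definitions,
\begin{align*}
S_m(\eps)&=-2\eps+3g(m)\eps^2+O(\eps^3),\\
G(m+1,j-1+\eps)&=-2(m+1)\binom{2m+1}m\frac{\eps^2}{j^2\binom mj^2}+O(\eps^3).
\end{align*}
Staver's identity~\cite{St}, also used in~\cite{GZ}, states that
\begin{equation}
g(m)=\frac{m+1}3\binom{2m+1}m\sum_{j=1}^m\frac1{j^2\binom mj^2}.
\label{staver}
\end{equation}
Therefore
$$
S_m(m+\eps)=-2\eps-3g(m)\eps^2+O(\eps^3).
$$
Setting $\eps=\alpha-m$ proves \eqref{GZ2}.

Since $g(m)>0$ for $m\ge1$, Theorem~\ref{th1} shows that \eqref{GZ2} holds
modulo $p^3$ for all large $p$ only when $\alpha$ lies in finitely many classes
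modulo~$1$. By Theorem~\ref{th3}, for large $N$ it fails modulo $p^3$ with
relative upper density close to~$1$ in some residue class. The value
$\alpha=-\frac12$ is one of the exceptions: there $2m+1=p$ divides the binomial
coefficient $\binom{2m+1}m$ in~\eqref{staver}. So $p^2$ is the exact modulus
that this family has for general~$\alpha$, and the third power of $p$ in
\eqref{GZ1} is sporadic. Any proof of \eqref{GZ1} within this family has to use
an arithmetic fact special to $\alpha=-\frac12$, as the proof in~\cite{GZ}
does.

Our results confine sporadic supercongruences to finitely many classes of
parameters, but they neither list nor prove them. The bound \eqref{N0} is far
too large to reach the denominators $2$, $3$, $4$ and $6$ of Ramanujan's
series, so the general method of proof asked for in \cite{GZ} is not supplied
here for those cases. Nor do we treat congruences assumed only for
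$p\equiv1\pmod N$, or those whose right-hand sides contain further $p$-adic
constants such as the Bernoulli number $B_{p-3}$. We expect the same finiteness
to hold there.

\end{document}
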